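# Learning Ising models with independent failures: the optimal accuracy rate and the computational price of missing data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We learn the couplings of an Ising model of width $\lambda$ to accuracy $\epsilon$ when each entry of each sample is observed with probability at least $q$. Goel, Kane and Klivans use $e^{O(\lambda/q)}q^{-4}\epsilon^{-4}\log n$ samples. In time $\widetilde O(n^2)$, we obtain the optimal rate $\epsilon^{-2}\log n$, allow unknown and distinct erasure rates, and reduce the dependence on $1/q$ from exponential to polynomial. We then show that, unless $\mathsf{NP}=\mathsf{RP}$, the degree of this polynomial is optimal up to a constant factor for widths bounded above $1$. It follows that learning in time $\mathrm{poly}(n,1/q,1/\epsilon)$ has a sharp threshold at width $1$.

## 1. Introduction

An Ising model is a distribution on $\{\pm1\}^n$ of the form
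$$\Pr[Z=z]\propto\exp\Big(\sum_{i<j}A_{ij}z_iz_j+\sum_i\theta_iz_i\Big),$$
where $A$ is symmetric with zero diagonal. Its *width* is $\max_i(|\theta_i|+\sum_j|A_{ij}|)$. We assume that an upper bound $\lambda$ on the width is known.

We observe independent copies of $X$, obtained from $Z$ by corrupting the coordinates independently in one of two ways.

* **Erasures.** $X_i=Z_i$ with probability $q_i\ge q$, and $X_i=0$ otherwise. The learner is told only $q$.
* **Flips.** $X_i=-Z_i$ with a known probability $p_i$, and $X_i=Z_i$ otherwise. Here $(1-2p_i)^2\ge q$.

The goal is to output $\widehat A$ with $\max_{i,j}|\widehat A_{ij}-A_{ij}|\le\epsilon$. If all nonzero couplings have magnitude at least $\beta$, then taking $\epsilon=\beta/3$ recovers the graph. Throughout, we write
$$L=\log(1/\epsilon),\qquad \kappa=\kappa(\lambda,\epsilon)=1+\lambda+\frac{L}{\log(e+L/\lambda)}.$$

### Best previous results

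Hamilton, Koehler and Moitra [HKM17] handled erasures with a sample bound doubly exponential in the degree. Goel, Kane and Klivans [GKK19] gave an $\widetilde O(n^2)$-time algorithm. For erasures with known rates, their proof gives the sample bound
$$O\big(\lambda^2(1+\lambda)^2\,e^{6\lambda+2\lambda/q}\,q^{-4}\epsilon^{-4}\log(n/\delta)\big),$$
where $\delta$ is the failure probability. For flips, their exponential factor is $e^{O(\lambda/\sqrt q)}$ in our notation. They also treat a single unknown erasure rate. They leave open the case of distinct unknown rates and the improvement of the dependence on $q$.

Even without noise, the best bounds I know that depend only on the width are $e^{O(\lambda)}\epsilon^{-4}\log n$ [KM17, WSD19, VML20]. Known bounds of order $\epsilon^{-2}\log n$ carry a polynomial factor in the degree [VMLC16].

Jayakumar, Shukla, Vuffray, Lokhov and Misra [JSVLM26] recently showed that moments of order $O(\kappa)$, known to accuracy $\epsilon^2e^{-O(\lambda)}$, suffice to learn the couplings in time $n^{O(\kappa)}$. Estimating these moments from erased data gives a sample bound of $e^{O(\lambda)}\kappa\,q^{-O(\kappa)}\epsilon^{-4}\log n$, with that running time. Learning from the sufficient statistics alone is hard [BGS14, Mon15], and [JSVLM26] ask for the lowest moment order that permits efficient learning.

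### New results

**Theorem 1.** There is an absolute constant $C$ with the following property. Let $n\ge2$, $\lambda>0$, $q\in(0,1]$ and $\epsilon,\delta\in(0,1/2]$. In either noise model, an algorithm achieves accuracy $\epsilon$ with probability at least $1-\delta$ from
$$m\le Ce^{C\lambda}\,\min\big\{e^{6\lambda/\sqrt q},\ q^{-C\kappa}\big\}\,\frac{\log(n/\delta)}{q^2\epsilon^2}$$
samples. It uses at most $Ce^{C\lambda}\kappa\,\epsilon^{-1}n^2m$ arithmetic operations.

This answers both of the questions of [GKK19] mentioned above. To my knowledge, the rate is new even for noiseless data. For example, degree-$d$ graphs with couplings of magnitude $\Theta(1/d)$ and bounded fields are recovered from $O(d^2\log n)$ samples, for every fixed $q$. A standard argument shows that the dependence on $\epsilon$ and $n$ is optimal.

**Proposition 2.** If $n\ge4$ and $3\epsilon\le\lambda$, then success probability $2/3$ requires $\Omega(q^{-2}\epsilon^{-2}\log n)$ samples in either noise model.

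Our second main result shows that the exponent $\kappa$ is necessary for efficient algorithms. Below, a *learner* receives erased samples with all $q_i=q$ known, and must succeed with probability $2/3$ on every model of width at most $\lambda$.

**Theorem 3.** For every $\lambda_0>1$ there is $c>0$ such that the following hold for all fixed $\lambda\ge\lambda_0$ and $\epsilon\in(0,1/100]$, unless $\mathsf{NP}=\mathsf{RP}$.

1. Fix any integer $d\ge1$, and let $q\to0$ with $n=q^{-d}$. No polynomial-time learner achieves accuracy $\epsilon$ from $O(q^{-c\kappa})$ samples.
2. No polynomial-time algorithm achieves accuracy $\epsilon$ on all models of width at most $\lambda$ from their moments of order at most $c\kappa$, given to additive error $n^{-c\kappa}$.

Consequently, for $\lambda\ge2$ and assuming $\mathsf{NP}\ne\mathsf{RP}$, the best exponent $a$ for which $O_{\lambda,\epsilon}(q^{-a}\log n)$ samples suffice in polynomial time is
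$$a=\Theta\Big(\lambda+\frac{\log(1/\epsilon)}{\log(e+\log(1/\epsilon)/\lambda)}\Big).$$
Part 2 shows that, at the stated precision, the moment order of [JSVLM26] is optimal up to a constant factor.

**Corollary 4.** Fix $\lambda$. If $\lambda<1$, there is a learner whose time and sample complexity are $\mathrm{poly}(n,1/q,1/\epsilon)$. If $\lambda>1$, there is none unless $\mathsf{NP}=\mathsf{RP}$. The same holds for graph recovery, with the minimum edge weight $\beta$ in place of $\epsilon$.

The case $\lambda<1$ is a standard moment-matching argument. The case $\lambda>1$ is new.

**Scope.** I do not optimize the constant in $e^{C\lambda}$. Theorem 3 concerns $q$ polynomially small in $n$, and I do not claim that the factor $e^{6\lambda/\sqrt q}$ is tight. Flip rates must be known, since otherwise even the weight of a single edge is not identifiable.

## 2. The algorithm

We first fit the local field of each vertex to mean squared error $O(\epsilon)$. This determines the couplings only to within $O(\sqrt\epsilon)$, which is the source of the earlier $\epsilon^{-4}$ rates. We then estimate each coupling by cancelling the fitted fields at *both* of its endpoints. The error of this second estimate is quadratic in the field errors.

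The first stage follows [GKK19] in applying multiplicative weights to the interaction screening objective of [VMLC16]. Low-degree truncation of this objective's gradient is used in [JSVLM26]. The second stage is inspired by doubly robust estimation of odds ratios [Che07, TRR10].

In this section, $x\lesssim y$ means $x\le Ce^{C\lambda}y$ for an absolute constant $C$. Let $\alpha\in(0,1/4]$ be a parameter, to be chosen at the end. No implied constant depends on $\alpha$. Let $k$ be the least positive integer with $\sum_{d>k}(2\lambda)^d/d!\le\alpha$, and set
$$V=q^{-2}\Big(\sum_{d=0}^k\frac{(3\lambda/\sqrt q)^d}{d!}\Big)^2,\qquad R=V/\alpha,\qquad T=\lceil C_1V\alpha^{-2}\log(n/\delta)\rceil,$$
where $C_1$ is a large absolute constant.

We use three independent batches of $T$ samples. There are at most $2n^2$ high-probability events below, and each is given failure probability $\delta'=\delta/(2n^2)$.

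### 2.1 Removing the noise

For erasures, let $\widehat q_i$ be the fraction of the first batch in which coordinate $i$ is seen, and put $U_i=X_i/\widehat q_i$ for all later samples. Since $V\ge1/q$, the multiplicative Chernoff bound gives $|q_i/\widehat q_i-1|\le\alpha$ with probability $1-\delta'$. We condition on this for all $i$. For flips, put $U_i=X_i/(1-2p_i)$.

In both cases the $U_i$ are independent given $Z$, and
$$\mathbb E[U_i\mid Z]=\gamma_iZ_i,\qquad|\gamma_i-1|\le\alpha,\qquad\mathbb E[U_i^2\mid Z]\le2/q.$$

**Lemma 5.** Let $I\subseteq[n]$ with $|I|\le2$, let $s\in\{\pm1\}^I$, and let $w\in\mathbb R^{[n]\setminus I}$ with $\|w\|_1\le2\lambda$. Define
$$f(Z)=\mathbf 1\{Z_I=s\}\exp\Big(\sum_{l\notin I}w_lZ_l\Big),\qquad F(U)=G(U)\prod_{i\in I}\frac{1+s_iU_i}{2},$$
where
$$G(U)=\Big(\prod_{l\notin I}\cosh w_l\Big)\sum_{\substack{S\subseteq[n]\setminus I\\|S|\le k}}\ \prod_{l\in S}U_l\tanh w_l.$$
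Then $|\mathbb EF(U)-\mathbb Ef(Z)|\lesssim\alpha$ and $\mathbb EF(U)^2\lesssim V$.

*Proof.* Without the restriction $|S|\le k$, we would have $F(Z)=f(Z)$. In that unrestricted expansion of $G$, the coefficients of degree $d$ have total absolute value at most $e^{2\lambda}(2\lambda)^d/d!$. Hence $|F(Z)-f(Z)|\le e^{2\lambda}\alpha$.

Write $\gamma Z=(\gamma_lZ_l)_l$. Multilinearity gives $\mathbb E[F(U)\mid Z]=F(\gamma Z)$. Replacing $Z$ by $\gamma Z$ changes a monomial of degree $d$ by at most $(1+\alpha)^d-1\le2^d\alpha$. So $|F(\gamma Z)-F(Z)|\le4e^{6\lambda}\alpha$, which proves the bias bound.

For the second moment, put $\zeta=U-\gamma Z$ and expand
$$G(U)=\sum_{|S|\le k}\partial_SG(\gamma Z)\prod_{l\in S}\zeta_l.$$
The terms are orthogonal given $Z$. Their coefficients satisfy
$$|\partial_SG(\gamma Z)|\le e^{2\lambda}\prod_{l\in S}|w_l|\prod_l(1+2|w_l|)\le e^{6\lambda}\prod_{l\in S}|w_l|.$$
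Therefore
$$\mathbb E[G(U)^2\mid Z]\le e^{12\lambda}\Big(\sum_{|S|\le k}\prod_{l\in S}\sqrt{2/q}\,|w_l|\Big)^2\le e^{12\lambda}q^2V.$$
The remaining factor of $F$ is conditionally independent of $G(U)$ and has conditional second moment at most $4/q^2$. ∎

We clip all estimators to $[-R,R]$. Clipping a variable $Y$ changes its mean by at most $\mathbb EY^2/R$. So an estimator with bias $\lesssim\alpha$ and second moment $\lesssim V$ keeps both properties after clipping.

We also use a standard martingale bound. Let $Y_1,\dots,Y_T$ be adapted, and let $\mathbb E_t$ denote expectation given the past before step $t$. If $|Y_t|\le3R$ and $\mathbb E_tY_t^2\lesssim V$, then with probability $1-\delta'$,
$$\frac1T\sum_t(\mathbb E_tY_t-Y_t)\lesssim\frac VR+\frac{R\log(1/\delta')}{T}\lesssim\alpha.\tag{1}$$
Indeed, $e^{-x}\le1-x+x^2$ for $|x|\le1$, so
$$\mathbb E_te^{-Y_t/(3R)}\le\exp\big(-\mathbb E_tY_t/(3R)+\mathbb E_tY_t^2/(9R^2)\big).$$
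Markov's inequality for the resulting supermartingale gives (1).

### 2.2 Fitting the local fields

Fix a vertex $i$. For $w\in\mathbb R^n$, let $h_w=w_i+\sum_{j\ne i}w_jZ_j$. The true field is $h^*=h_{w^*}$, where $w^*_i=\theta_i$ and $w^*_j=A_{ij}$ for $j\neq i$. Consider the convex function $\Psi(w)=\mathbb Ee^{-Z_ih_w}$. Averaging over $Z_i$ given the other spins yields
$$\Psi(w)-\Psi(w^*)=\mathbb E\,\frac{\cosh(h_w-h^*)-1}{\cosh h^*}\ge\frac{e^{-\lambda}}2\,\mathbb E(h_w-h^*)^2.\tag{2}$$

Let $\mathcal V=\{\pm\lambda e_j:j\in[n]\}$, and write $w^*=\sum_v\pi^*(v)v$ for a distribution $\pi^*$ on $\mathcal V$.

Suppose $\|w\|_1\le\lambda$ and $v=\pm\lambda e_j$. Splitting according to the value of $Z_{\{i,j\}}$ expresses $\langle v,\nabla\Psi(w)\rangle$ as a combination of at most four quantities $\mathbb Ef(Z)$ from Lemma 5. The coefficients have magnitude at most $\lambda e^\lambda$. One sample therefore gives a clipped estimator of $\langle v,\nabla\Psi(w)\rangle$ with bias $\lesssim\alpha$ and second moment $\lesssim V$.

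Let $\pi_1$ be uniform on $\mathcal V$. For $t=1,\dots,T$:

1. Set $w^t=\sum_v\pi_t(v)v$.
2. From the $t$-th sample of the second batch, compute these estimators $g_t(v)$ at $w^t$.
3. Set $\pi_{t+1}(v)\propto\pi_t(v)e^{-g_t(v)/R}$.

Telescoping the normalizing constants gives
$$-\log(2n)-\sum_t\frac{\langle\pi^*,g_t\rangle}R\le\sum_t\log\langle\pi_t,e^{-g_t/R}\rangle\le\sum_t\Big(-\frac{\langle\pi_t,g_t\rangle}R+\frac{\langle\pi_t,g_t^2\rangle}{R^2}\Big).$$
Thus the variables $Y_t=\langle\pi_t-\pi^*,g_t\rangle-\langle\pi_t,g_t^2\rangle/R$ satisfy $\sum_tY_t\le R\log(2n)$.

We have $|Y_t|\le\langle2\pi_t+\pi^*,|g_t|\rangle$, so $|Y_t|\le3R$ and $\mathbb E_tY_t^2\lesssim V$. By (1), $T^{-1}\sum_t\mathbb E_tY_t\lesssim\alpha$. The bias and second moment bounds also give
$$\langle w^t-w^*,\nabla\Psi(w^t)\rangle-\mathbb E_tY_t\lesssim\alpha.$$
By convexity and (2), the average $\bar w=T^{-1}\sum_tw^t$ satisfies $\mathbb E(h_{\bar w}-h^*)^2\lesssim\alpha$. We run this procedure at every vertex and condition on its success.

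To keep the running time quadratic, we use Maurey's sparsification. Let $\widetilde w$ be the average of $\lceil1/\alpha\rceil$ independent draws from $T^{-1}\sum_t\pi_t$. It has at most $\lceil1/\alpha\rceil$ nonzero entries, mean $\bar w$, and $\|\widetilde w\|_1\le\lambda$. Taking expectations over $\widetilde w$ and an independent $Z$,
$$\mathbb E(h_{\widetilde w}-h^*)^2\le\mathbb E(h_{\bar w}-h^*)^2+\lambda^2\alpha\lesssim\alpha.\tag{3}$$

### 2.3 Screening both endpoints

Fix $i\ne j$. Let $u$ and $\widetilde u$ be the true and sparsified fields at $i$, with their $Z_j$ terms deleted. Define $v$ and $\widetilde v$ at $j$ in the same way, deleting the $Z_i$ terms. None of these four functions depends on $Z_i$ or $Z_j$.

The field error at $i$ has the form $(\widetilde u-u)+bZ_j$, where $b$ depends only on $\widetilde w$. For at least one value of $Z_j$, its magnitude is at least $|\widetilde u-u|$. Each value of $Z_j$ has probability at least $e^{-2\lambda}/2$ given any set of other spins. So (3), applied at both endpoints, gives
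$$\mathbb E(\widetilde u-u)^2+\mathbb E(\widetilde v-v)^2\lesssim\alpha.\tag{4}$$

Given the other spins, $(Z_i,Z_j)=(s,s')$ has probability $e^{A_{ij}ss'+su+s'v}/\mathcal Z$, where the normalizer satisfies $4\le\mathcal Z\le4e^{2\lambda}$. Hence
$$N_\pm:=\mathbb E\big[\mathbf 1\{Z_iZ_j=\pm1\}e^{-Z_i\widetilde u-Z_j\widetilde v}\big]=2e^{\pm A_{ij}}\,\mathbb E\,\frac{\cosh\big((u-\widetilde u)\pm(v-\widetilde v)\big)}{\mathcal Z}.$$
Put $\omega=2\mathbb E[1/\mathcal Z]\ge e^{-2\lambda}/2$. For $|x|\le4\lambda$ we have $0\le\cosh x-1\le e^{4\lambda}x^2$. By (4),
$$|N_\pm-\omega e^{\pm A_{ij}}|\lesssim\alpha.$$

For each sample of the third batch, draw fresh sparsified fields at all vertices. Given these fields, the integrand defining $N_\pm$ is a combination of two functions $f$ from Lemma 5, with coefficients at most $e^{2\lambda}$. Let $\widehat N_\pm$ be the average over the batch of the corresponding clipped estimators. Applying (1) with both signs gives $|\widehat N_\pm-\omega e^{\pm A_{ij}}|\lesssim\alpha$. The algorithm outputs
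$$\widehat A_{ij}=\tfrac12\log(\widehat N_+/\widehat N_-).$$

Now take $\alpha=\epsilon/(C_0e^{C_0\lambda})$ for a large absolute constant $C_0$. Since $\omega e^{\pm A_{ij}}\ge e^{-3\lambda}/2$, both $\widehat N_\pm$ have relative error at most $\epsilon/2$. In particular they are positive, and $|\widehat A_{ij}-A_{ij}|\le\epsilon$.

### 2.4 Samples and time

For $x\ge1$ we have $\sum_{d>k}(2\lambda)^d/d!\le x^{-k}e^{2\lambda x}$. Taking $x=e+L/\lambda$ shows that $k=O(\kappa)$. Also,
$$V\le q^{-2}\min\{e^{6\lambda/\sqrt q},\ e^{6\lambda}q^{-k}\}.$$
So $m=3T$ satisfies the stated bound.

The value $G(U)$ is the sum of the coefficients of $\prod_l(\cosh w_l+xU_l\sinh w_l)$ modulo $x^{k+1}$. Prefix and suffix products, together with partial sums of their coefficients, give all the versions with one factor omitted in $O(nk)$ operations. So Section 2.2 costs $O(n^2kT)$ in total. In Section 2.3, each product has $O(1/\alpha)$ nontrivial factors, so the total cost is $O(n^2kT/\alpha)$. This proves Theorem 1. ∎

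**Proof of Proposition 2.** Take all $q_i=q$, or all $(1-2p_i)^2=q$ with $p_i<1/2$. Consider the $\binom n2$ models with no fields and one edge, of weight $3\epsilon$. Relative to the empty graph, an observation has likelihood ratio $1+\tanh(3\epsilon)X_iX_j$ under erasures and $1+q\tanh(3\epsilon)X_iX_j$ under flips. In both cases the $\chi^2$ divergence, and hence the KL divergence, is at most $9q^2\epsilon^2$. Fano's inequality gives $9mq^2\epsilon^2+\log2\ge\frac23\log\binom n2$. ∎

## 3. The lower bound

We construct a model in which one coupling reveals whether a formula is satisfiable, although all its low-order marginals can be simulated without knowing the answer.

**Proposition 6.** For every $\lambda_0>1$ there is $c_1>0$ with the following property. Fix $\lambda\ge\lambda_0$, $\epsilon\le1/100$ and an integer $1\le r\le c_1\kappa$. To each sufficiently long 3-CNF formula $\varphi$ one can associate an integer $n_0$, with $|\varphi|\le n_0\le\mathrm{poly}(|\varphi|)$, and distributions $\mu,\nu$ on $\{\pm1\}^{n_0}$ such that:

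1. $\mu$ is an Ising model of width at most $\lambda$, and its nonzero couplings have magnitude at least $n_0^{-2}$.
2. In $\mu$, we have $A_{12}=0$ if $\varphi$ is satisfiable and $A_{12}\ge3\epsilon$ otherwise.
3. Given $\varphi$, one can compute $n_0$ and sample from $\nu$ in polynomial time.
4. On every set of at most $r$ spins, the marginals of $\mu$ and $\nu$ have total variation distance $o(n_0^{-r})$.

The construction uses several known ideas. These are the embedding of circuits in Markov random fields [BMV08], secret sharing against probes [ISW03], Tseitin's parity constraints, and phase gadgets [Sly10]. Risteski and Vuong [RV26] use complete-graph phase gadgets with rejection sampling for a different hardness problem. Here the simulation error must be as small as $n_0^{-r}$, which requires the polynomial argument in Section 3.4.

For a polynomial $g$, write $|g|_1$ for the sum of the absolute values of its coefficients. This norm is submultiplicative.

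### 3.1 Imitating an edge

An *$\ell$-decoder* with parameters $(D,b,\rho)$ is a function $\psi:\{\pm1\}^D\to[-\frac12,\frac12]$ with the following property. For each $z\in\{\pm1\}$, if $y_1,\dots,y_D$ are independent signs of mean $zb$, then
$$\mathbb E[\psi(y)\mid y_S]=\rho z\qquad\text{for all }|S|\le\ell.$$

**Lemma 7.** For every $\eta\in(0,1]$ there is $c_2>0$ with the following property. If $\lambda\ge1$, $\epsilon\le1/100$ and $\ell$ is an integer with $1\le\ell\le c_2\kappa$, then there is an $\ell$-decoder with rational values and parameters such that
$$3\epsilon\le\rho^2\le4\epsilon,\qquad0<D\operatorname{artanh}b\le\eta\lambda.$$

*Proof.* Let $\psi$ be symmetric, extend it multilinearly, and let $g(x)=\psi(x,\dots,x)$ be its diagonal. By symmetry, $g^{(j)}(x)$ is a positive multiple of $\partial_S\psi(x\mathbf 1)$ whenever $|S|=j\le D$. Also,
$$\mathbb E[\psi(y)\mid y_S]=\sum_{S'\subseteq S}\partial_{S'}\psi(zb\mathbf 1)\prod_{l\in S'}(y_l-zb).$$
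So the decoder identity holds with $\rho=g(b)$ whenever $g$ is odd and $(b^2-x^2)^\ell$ divides $g'$.

Every polynomial $g$ of degree at most $D$ is the diagonal of a symmetric $\psi$ with $\|\psi\|_\infty\le|g|_1$. To see this, replace $x^j$ by the average of the multilinear monomials of degree $j$. We give two constructions.

*Construction A.* Let $b\in(0,1)$ be rational, $D=2\ell+1$, and
$$g(x)=2^{-\ell-1}\int_0^x(b^2-s^2)^\ell\,ds.$$
Then $|g|_1\le\frac12$, and $\rho\ge2^{-\ell-1}b^{2\ell+1}/(\ell+1)\ge(b/2)^{2\ell+1}$.

*Construction B.* Let $b=0.999$ and $D=4\ell+1$. Put
$$I=\int_0^1(1-s^2)^{2\ell}ds\ge3^{-\ell},\qquad p(x)=\sum_{j<\ell}\binom{2\ell}j(1-b^2)^{2\ell-j}(b^2-x^2)^j.$$
By the binomial theorem, $(b^2-x^2)^\ell$ divides $(1-x^2)^{2\ell}-p(x)$. Since $1-b^2\le1/500$, we have $|p|_1\le(9/500)^\ell$. Define $g$ by
$$3g(x)=\frac1I\int_0^x(1-s^2)^{2\ell}ds-\frac1I\int_0^xp(s)\,ds.$$

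The first term is the diagonal of the majority function on $D$ bits. Indeed, that diagonal is odd and equals $1$ at $1$. Its derivative is proportional to the probability of a tie among $4\ell$ bits, hence to $(1-x^2)^{2\ell}$. At $x=b$, this term is at least $1-500^{-2\ell}/I\ge0.99$.

The second term has coefficient norm at most $0.06$. We therefore obtain a decoder with $\|\psi\|_\infty\le1.06/3$ and $\rho\ge0.3$.

*Choice of parameters.* It suffices to achieve $\rho\ge2\sqrt\epsilon$, because we can then scale $\psi$ down by a rational factor. If $20\ell\le\eta\lambda$, Construction B works, since $\operatorname{artanh}(0.999)<4$.

Otherwise, put $x=L/\lambda$ and take $c_2\le\eta/80$. The inequalities
$$\frac\eta{20}<\frac\ell\lambda\le c_2\Big(2+\frac x{\log(e+x)}\Big)$$
force $x/\log(e+x)\ge2$. Hence $\ell\le2c_2L/\log(e+x)$, and in particular $\ell/\lambda\le x$.

Use Construction A with a rational $b\in[\eta\lambda/(80\ell),\eta\lambda/(40\ell)]$. Then $b\le\frac12$, so $D\operatorname{artanh}b\le6\ell b\le\eta\lambda$. Moreover, if $c_2$ is small enough,
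$$\log(1/\rho)\le3\ell\log(160x/\eta)\le6c_2\big(1+\log(160/\eta)\big)L\le L/4.$$
Thus $\rho\ge\epsilon^{1/4}\ge2\sqrt\epsilon$. ∎

Fix a rational $m_*\in(0,1)$, depending only on $\lambda_0$, such that
$$\beta_0:=\frac{\operatorname{artanh}m_*}{m_*}\in(1,\lambda_0).$$
Set $K=17r$, and apply Lemma 7 with $\eta=m_*/2$ and $\ell=10K$. This is permitted with $c_1=c_2/170$. Put $a=\operatorname{artanh}b$ and $J=\operatorname{artanh}\rho^2$, so that $3\epsilon\le J\le1/4$. All these objects are independent of $\varphi$, and implied constants in the rest of this section may depend on them.

For $z\in\{\pm1\}^2$ and $y=(y^1,y^2)\in\{\pm1\}^{2D}$, let
$$H_0(y,z)=az_1\sum_ly^1_l+az_2\sum_ly^2_l,\qquad P_0\propto e^{H_0}.$$
Under $P_0$, the pair $z$ is uniform. Given $z$, the $y^i_l$ are independent with means $z_ib$. Define
$$P_1=\big(1+\psi(y^1)\psi(y^2)\big)P_0,\qquad P_2=(1+\rho^2z_1z_2)P_0\propto e^{H_0+Jz_1z_2}.$$
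For $|S|\le10K$, the decoder identity gives $\mathbb E_{P_0}[\psi(y^1)\psi(y^2)\mid z,y_S]=\rho^2z_1z_2$. Hence $P_1$ and $P_2$ are probability distributions, and
$$(y_S,z)\text{ has the same law under }P_1\text{ and }P_2\quad\text{whenever }|S|\le10K.\tag{5}$$
In other words, reweighting $y$ imitates an edge between $z_1$ and $z_2$.

### 3.2 Hiding a computation

We identify bits with signs when convenient.

**Lemma 8.** Consider a system of equations of degree at most two over $\mathbb F_2$, in variables $(y,x)$. For fixed $K$, one can construct in polynomial time a multilinear quadratic polynomial $\Phi$, with integer coefficients and polynomially bounded $|\Phi|_1$, on a vector of signs $\sigma$ that includes $y$. It is nonnegative on the cube. Its zero set $\Omega$ is partitioned into fibres, one for each solution $(y,x)$, and the points of a fibre have the corresponding value of $y$. Furthermore:

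1. All fibres have the same positive size. Given a solution, one can sample uniformly from its fibre in polynomial time.
2. For each set $F$ of at most $K$ coordinates, there is a set $S$ with $|S|\le10K$ such that the law of $\sigma_F$, for uniform $\sigma$ in the fibre of $(y,x)$, depends only on $y_S$.

*Proof.* Replace each variable of $x$ by the sum of $10K+1$ new bits, called its shares. Call the shares and the bits of $y$ *base bits*. After expansion, each equation reads $v_1+\dots+v_h=0$, where each $v_i$ is a monomial of degree at most two in the base bits. Introduce a bit constrained to equal each $v_i$.

For each equation, introduce an $h\times h$ grid graph with a bit on every edge. Require the incident edge bits to sum, modulo two, to $v_i$ at vertex $(i,i)$ and to zero at every other vertex. The grid is connected, so these constraints are solvable exactly when $\sum_iv_i=0$. In that case their solutions form a coset of the cycle space.

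Every constraint now involves at most five bits. For a constraint on bits $(b_l)_l$, introduce a selector bit $s_\xi$ for each satisfying assignment $\xi$. In $0/1$ notation, add the real-valued penalty
$$\Big(\sum_\xi s_\xi-1\Big)^2+\sum_l\Big(b_l-\sum_\xi\xi_ls_\xi\Big)^2.$$
It vanishes exactly when the constraint holds and the selectors indicate the actual assignment. Let $\Phi$ be four times the total penalty, written multilinearly in signs.

A point in the fibre of $(y,x)$ is specified by shares with the correct sums and by one element of each coset. All other bits are then determined. Together with Gaussian elimination for sampling, this proves part 1.

For part 2, each selector is a function on $\Omega$ of at most five other bits. So it suffices to consider at most $5K$ probed bits, none of them selectors. *Mark* a term $v_i$ if its bit is probed, or if its grid has a probed horizontal edge in row $i$ or a probed vertical edge in column $i$. Each probe marks at most one term.

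Given the base bits, the grids are independent. We claim that the law of the probed edges in a grid depends only on its marked terms. Let $v,v'$ be vectors of even parity that agree on the marked terms. Pair up the indices where they differ. For each pair $i,j$, join $(i,i)$ to $(j,j)$ along row $i$ and column $j$. These paths contain no probed edge. Adding them modulo two is a bijection between the solutions for $v$ and those for $v'$, and it fixes all probed edges. This proves the claim.

The conditional law of all the probes therefore depends on a fixed set of at most $10K$ base bits. Each variable of $x$ has $10K+1$ shares, so the shares in this set are independent and uniform for every solution $(y,x)$. Let $S$ index the bits of $y$ in the set. ∎

### 3.3 Encoding the formula

Let $t=|\varphi|$. Build a polynomial-size circuit whose inputs are $y$, a flag $f$, an assignment $\xi$ for $\varphi$, and an integer $0\le u<2^{t+1}$. It accepts in exactly two cases:

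* $f$, $\xi$ and $u$ are all zero;
* $f=1$, $\varphi(\xi)$ is true, and $u<2^t(1+\psi(y^1)\psi(y^2))$.

With one variable for each gate, acceptance becomes a quadratic system over $\mathbb F_2$. Let $\#\varphi$ be the number of satisfying assignments of $\varphi$. For each $y$, the system has
$$1+\#\varphi\cdot\big\lceil2^t(1+\psi(y^1)\psi(y^2))\big\rceil\tag{6}$$
solutions. The solution with $f=0$ is called *trivial*, and it can be computed from $y$ in polynomial time.

Apply Lemma 8, and let $\Omega_0\subseteq\Omega$ be the union of the fibres of the trivial solutions. Put $J_\varphi=0$ if $\varphi$ is satisfiable and $J_\varphi=J$ otherwise. Define
$$P(\sigma,z)\propto\mathbf 1_\Omega(\sigma)\,e^{H_0(y,z)+J_\varphi z_1z_2},\qquad Q(\sigma,z)\propto\mathbf 1_{\Omega_0}(\sigma)\,e^{H_0(y,z)+Jz_1z_2}.$$
We can sample $Q$ efficiently: draw $(y,z)\sim P_2$, then draw from the fibre of the trivial solution. We claim that
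$$\text{for }|F|\le K,\text{ the laws of }(\sigma_F,z)\text{ under }P\text{ and }Q\text{ are }O(2^{-t})\text{-close in total variation.}\tag{7}$$

If $\varphi$ is unsatisfiable, then $P=Q$. Otherwise, (6) shows that the law of $(y,z)$ under $P$ is $O(2^{-t})$-close to $P_1$. Under $Q$ it is $P_2$. Under either distribution, the law of $\sigma$ given $(y,z)$ is a mixture of uniform distributions on fibres with that value of $y$. By Lemma 8, the conditional law of $\sigma_F$ is the same function of $y_S$ in both cases. Now (5) gives (7).

### 3.4 Reducing the width

Let $N$ be the length of $\sigma$, and put
$$H(\sigma,z)=-(N+t)\Phi(\sigma)+H_0(y,z).$$
The set $\Omega$ is nonempty and $\Phi\ge1$ outside it. So the distribution $\widetilde P\propto e^{H+J_\varphi z_1z_2}$ is within $O(2^Ne^{-N-t})=O(2^{-t})$ of $P$.

Choose a polynomially bounded odd integer $W\ge\max\{N,t,|H|_1\}$, and set $B=W^{20}$. Replace each $\sigma_i$ by a block of $B$ spins $s_{i1},\dots,s_{iB}$, and let $M_i=(Bm_*)^{-1}\sum_ls_{il}$. On $n_0=NB+2$ spins, with $z_1,z_2$ listed first, define
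$$\mu(s,z)\propto\exp\Big(\frac{\beta_0}B\sum_i\sum_{l<l'}s_{il}s_{il'}+H(M,z)+J_\varphi z_1z_2\Big).$$

**Parameters.** Since $H$ is multilinear and quadratic, $\mu$ is an Ising model, with $A_{12}=J_\varphi$. For large $t$, the width at a block spin is at most $\beta_0+W/(Bm_*^2)\le\lambda$. The width at $z_1$ or $z_2$ is at most $Da/m_*+J\le\lambda/2+1/4\le\lambda$. Since $\Phi$ has integer coefficients, all nonzero couplings have magnitude at least $B^{-2}$ for large $t$. This proves parts 1 and 2 of Proposition 6.

**Concentration within a block.** For $\tau\in\{\pm1\}^B$, write $\bar\tau$ for its average. Let $\pi$ be the distribution proportional to $e^{\beta_0B\bar\tau^2/2}\mathbf 1\{\bar\tau>0\}$. Up to a factor of $B+1$, the total weight of $\{\bar\tau=x\}$ is $e^{B\phi(x)}$, where
$$\phi(x)=\beta_0x^2/2+\mathrm{Ent}\big((1+x)/2\big)$$
and $\mathrm{Ent}$ is the binary entropy in nats.

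The derivative $\phi'(x)=\beta_0x-\operatorname{artanh}x$ is strictly concave on $(0,1)$ and vanishes at $0$ and $m_*$. So $m_*$ is the unique maximizer of $\phi$ on $[0,1]$, and $\phi''(m_*)<0$. It follows that $\phi(x)\le\phi(m_*)-c'(x-m_*)^2$ on $[0,1]$ for some $c'>0$. Therefore
$$\pi\big(|\bar\tau-m_*|>B^{-1/3}\big)\le e^{-\Omega(B^{1/3})}.\tag{8}$$

**Separating signs from fluctuations.** Write $s_{il}=\sigma_i\tau_{il}$, where $\sigma_i$ is the sign of the sum of block $i$. Then $M_i=\sigma_i\bar\tau_i/m_*$, and we have the exact representation
$$\mu(\sigma,z,\tau)\propto\widetilde P(\sigma,z)\,\pi^{\otimes N}(\tau)\,e^{\Delta_\tau(\sigma,z)},\qquad\Delta_\tau(\sigma,z)=H(M,z)-H(\sigma,z).$$
For fixed $\tau$, the function $\Delta_\tau$ is a quadratic polynomial in $(\sigma,z)$ with $|\Delta_\tau|_1=O(W)$. It does not involve $J_\varphi$.

Call $\tau$ *good* if $|\bar\tau_i-m_*|\le B^{-1/3}$ for every $i$. For good $\tau$ and large $t$,
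$$|\Delta_\tau|_1=O(WB^{-1/3})\le B^{-1/4}.\tag{9}$$
By (8), the remaining $\tau$ contribute total weight at most $Ne^{O(W)-\Omega(B^{1/3})}=O(2^{-t})$.

Define the unnormalized measure
$$P^\uparrow(\sigma,z,\tau)=P(\sigma,z)\,\pi^{\otimes N}(\tau)\,\mathbf 1\{\tau\text{ good}\}\,e^{\Delta_\tau(\sigma,z)},$$
and define $Q^\uparrow$ from $Q$ in the same way. Both have total mass $1+o(1)$. The preceding bounds show that $\mu$ is $O(2^{-t})$-close to the normalization of $P^\uparrow$.

**The simulator.** To sample from $\pi$, first draw $\bar\tau$ from its at most $B$ possible values, then draw a uniform arrangement of the spins. To sample from the normalization of $Q^\uparrow$, draw from $Q\otimes\pi^{\otimes N}$ and accept a good draw with probability $e^{\Delta_\tau}/2$. Each trial succeeds with probability $1/2+o(1)$.

Polynomially many trials and bits of precision give total variation error $O(2^{-t})$. Let $\nu$ be the resulting law of $(s,z)$. This proves part 3.

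**Comparing marginals.** Let $\mathcal E$ be an event depending on at most $r$ of the $n_0$ spins. Fix a good $\tau$. Then $\mathbf 1_{\mathcal E}$ depends on at most $r$ coordinates of $(\sigma,z)$.

By (9), replacing $e^{\Delta_\tau}$ with $\sum_{j<8r}\Delta_\tau^j/j!$ causes an error of at most $B^{-2r}$. The polynomial
$$\mathbf 1_{\mathcal E}\sum_{j<8r}\Delta_\tau^j/j!$$
has degree at most $17r=K$ and coefficient norm at most $e\,2^r$. By (7), its expectations under $P$ and $Q$ differ by $O(2^{-t})$. Averaging over $\tau$, and using that $B$ is polynomial in $t$, we obtain
$$|P^\uparrow(\mathcal E)-Q^\uparrow(\mathcal E)|=O(B^{-2r}).$$

This also applies when $\mathcal E$ is the whole space, so the bound survives normalization. Hence $|\mu(\mathcal E)-\nu(\mathcal E)|=O(B^{-2r})$. Since $n_0\le2B^{1.05}$, this is $o(n_0^{-r})$. This proves part 4 and completes the proof of Proposition 6. ∎

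### 3.5 Proof of Theorem 3

Take $c=c_1/6$ and $r=\lfloor c_1\kappa\rfloor$. If $r=0$, then $c\kappa<1$. In that case part 1 follows from Proposition 2, and in part 2 the algorithm receives no information. So assume $r\ge1$, which gives $c\kappa\le r/3$.

*Part 1.* Given $\varphi$, take $\mu$ and $\nu$ from Proposition 6 and set $q=n_0^{-2}$. Pad both with independent uniform spins until there are $n=q^{-d}$ spins.

The probability that more than $r$ of the original spins survive erasure is at most $(n_0q)^{r+1}=n_0^{-r-1}$. So one erased sample from $\mu$ and one from $\nu$ have total variation distance $o(n_0^{-r})=o(q^{r/2})$. For $O(q^{-r/3})$ samples, the distance is $o(1)$.

Run the supposed learner, with its polynomial time bound enforced, on erased samples from $\nu$. With probability at least $2/3-o(1)$, its output $\widehat A_{12}$ is within $\epsilon$ of the coupling in $\mu$. That coupling is $0$ if $\varphi$ is satisfiable and at least $3\epsilon$ otherwise. Thus 3-SAT is in $\mathsf{BPP}$, which implies $\mathsf{NP}=\mathsf{RP}$ by self-reducibility.

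*Part 2.* Take $n=n_0$. Polynomially many samples estimate all moments of $\nu$ of order at most $r$ to within $n^{-r}/2$, with probability $1-o(1)$. By Proposition 6, these estimates are within $n^{-r}\le n^{-c\kappa}$ of the moments of $\mu$. The supposed algorithm again decides satisfiability. ∎

Replacing each erased entry by a fair sign turns retention probability $q$ into flips with $1-2p=q$. So the same reduction shows that efficient learning under flips requires $(1-2p)^{-\Omega(\kappa)}$ samples, unless $\mathsf{NP}=\mathsf{RP}$.

## 4. Proof of Corollary 4

**The case $\lambda>1$.** Suppose a learner uses $O((n/(q\epsilon))^C)$ time and samples. Since $\kappa\to\infty$ as $\epsilon\to0$, we can fix $\epsilon\le1/100$ with $c\kappa>3C$. Taking $n=1/q$ contradicts Theorem 3.

For graph recovery, the instances of Section 3.5 have minimum edge weight at least $q$, and the edge $\{1,2\}$ is present exactly when $\varphi$ is unsatisfiable. A learner with complexity $O((n/(q\beta))^C)$ uses $O(q^{-3C})$ samples on these instances when $n=1/q$. So the same reduction applies.

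**The case $\lambda<1$.** Let $\Theta$ be the convex set of parameter vectors $\vartheta=((A_{ij})_{i<j},\theta)$ of width at most $\lambda$. Each has $\|\vartheta\|_1\le n\lambda$. Let $\vartheta^*$ be the true vector, and let $\chi(z)$ list the monomials of degrees one and two.

From $O(q^{-2}\xi^{-2}\log n)$ erased samples we obtain, with high probability, an estimate $\widehat\chi$ with $\|\widehat\chi-\mathbb E\chi(Z)\|_\infty\le\xi$. Let $\widehat\vartheta$ minimize the convex function
$$\mathcal L(\vartheta)=\log\sum_ze^{\langle\vartheta,\chi(z)\rangle}-\langle\vartheta,\widehat\chi\rangle$$
over $\Theta$ to within $\xi$. Then
$$\mathrm{KL}(P_{\vartheta^*}\|P_{\widehat\vartheta})=\mathcal L(\widehat\vartheta)-\mathcal L(\vartheta^*)+\langle\widehat\vartheta-\vartheta^*,\widehat\chi-\mathbb E\chi(Z)\rangle\le(1+2n\lambda)\xi.$$

By the chain rule, this divergence is at least the expected divergence between the two conditional laws of $Z_i$ given the other spins. Let $h_i$ and $\widehat h_i$ be the corresponding fields. Since $(\log\cosh)''\ge e^{-2\lambda}$ on $[-\lambda,\lambda]$, that expected divergence is at least
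$$\tfrac12e^{-2\lambda}\,\mathbb E(\widehat h_i-h_i)^2\ge\tfrac14e^{-4\lambda}(\widehat A_{ij}-A_{ij})^2.$$
For the last inequality, condition on all spins except $Z_j$. One value of $Z_j$ makes the field error at least $|\widehat A_{ij}-A_{ij}|$ in magnitude, and it has probability at least $e^{-2\lambda}/2$. So $\xi=\epsilon^2e^{-4\lambda}/(4+8n\lambda)$ suffices.

It remains to minimize $\mathcal L$. Its gradient is $\mathbb E_\vartheta\chi-\widehat\chi$. Every model in $\Theta$ satisfies Dobrushin's condition, because the influence of $j$ on $i$ is at most $|A_{ij}|$. Glauber dynamics therefore comes within total variation distance $\delta$ of $P_\vartheta$ in $O(n\log(n/\delta)/(1-\lambda))$ steps [Hay06]. So gradients can be estimated to any inverse polynomial accuracy in polynomial time, and projected gradient descent finds $\widehat\vartheta$ in polynomial time. ∎

If running time is ignored, the last argument works for every $\lambda$ and uses $O_\lambda(n^2q^{-2}\epsilon^{-4}\log n)$ samples. At $n=1/q$ and fixed $\lambda,\epsilon$, this is $\widetilde O(q^{-4})$. Whenever $c\kappa>4$, Theorem 3 therefore gives a gap between statistical and computational sample complexity.

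## References

- [BGS14] G. Bresler, D. Gamarnik, D. Shah. Hardness of parameter estimation in graphical models. NeurIPS 2014. arXiv:1409.3836.
- [BMV08] A. Bogdanov, E. Mossel, S. Vadhan. The complexity of distinguishing Markov random fields. RANDOM 2008.
- [Che07] H. Y. Chen. A semiparametric odds ratio model for measuring association. Biometrics, 2007.
- [GKK19] S. Goel, D. Kane, A. Klivans. Learning Ising models with independent failures. COLT 2019. arXiv:1902.04728.
- [Hay06] T. Hayes. A simple condition implying rapid mixing of single-site dynamics on spin systems. FOCS 2006.
- [HKM17] L. Hamilton, F. Koehler, A. Moitra. Information theoretic properties of Markov random fields, and their algorithmic applications. NeurIPS 2017.
- [ISW03] Y. Ishai, A. Sahai, D. Wagner. Private circuits: securing hardware against probing attacks. CRYPTO 2003.
- [JSVLM26] A. Jayakumar, S. Shukla, M. Vuffray, A. Lokhov, S. Misra. Computationally sufficient statistics for Ising models. arXiv:2602.12449.
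- [KM17] A. Klivans, R. Meka. Learning graphical models using multiplicative weights. FOCS 2017.
- [Mon15] A. Montanari. Computational implications of reducing data to sufficient statistics. Electronic Journal of Statistics, 2015. arXiv:1409.3821.
- [RV26] A. Risteski, T.-D. Vuong. A computational phase transition for learning-to-sample from Ising models. arXiv:2605.24752.
- [Sly10] A. Sly. Computational transition at the uniqueness threshold. FOCS 2010.
- [TRR10] E. Tchetgen Tchetgen, J. Robins, A. Rotnitzky. On doubly robust estimation in a semiparametric odds ratio model. Biometrika, 2010.
- [VML20] M. Vuffray, S. Misra, A. Lokhov. Efficient learning of discrete graphical models. NeurIPS 2020.
- [VMLC16] M. Vuffray, S. Misra, A. Lokhov, M. Chertkov. Interaction screening: efficient and sample-optimal learning of Ising models. NeurIPS 2016.
- [WSD19] S. Wu, S. Sanghavi, A. Dimakis. Sparse logistic regression learns all discrete pairwise graphical models. NeurIPS 2019.
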